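\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{claim}{lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Sh}{\mathcal{S}}
\newcommand{\inter}{\operatorname{int}}

\title{Hitting Weighted Even Cycles in Planar Graphs:\\ The Integrality Gap Lies Between $8/3$ and $10/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{even cycle transversal} (ECT) problem, we are given a graph with node costs and look for a cheapest set of nodes that meets every even cycle. The standard covering LP for ECT has integrality gap $\Theta(\log n)$ in general. For planar graphs, G\"oke, Koenemann, Mnich and Sun (2021) gave a primal-dual algorithm whose output costs at most $47/7\approx 6.71$ times the LP value.

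Our main result is an iterative rounding algorithm that lowers this factor to $10/3\approx 3.33$. We also construct planar instances whose integrality gap tends to $8/3$, so the gap is now known up to a factor of $5/4$. Finally, we show that the gap on $K_t$-minor-free graphs is $\Theta(\log t)$.
\end{abstract}

\section{Introduction}

In a cycle transversal problem, one is given a node-weighted graph and a family of its cycles, and has to destroy all these cycles by deleting nodes of minimum total weight. The best known example is \textsc{Feedback Vertex Set} (FVS), where the family consists of all cycles. FVS has a $2$-approximation~\cite{BBF,BG}. This guarantee cannot be certified by the covering LP with one constraint per cycle, whose integrality gap is logarithmic. It is certified by a stronger LP with density constraints, due to Chudak et al.~\cite{CGHW}. Chandrasekaran, Chekuri and Kulkarni~\cite{CCK} recently showed that such LPs can also be rounded iteratively.

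Parity constraints make these problems harder to handle. In \textsc{Even Cycle Transversal} (ECT), only the cycles with an even number of edges must be hit. Fiorini, Joret and Pietropaoli~\cite{FJP} developed primal-dual algorithms for the closely related \textsc{Diamond Hitting Set} problem. Their work leads to a $10$-approximation for ECT, and to a bound of $\Theta(\log n)$ on the gap of the covering LP; see~\cite{MRRS,GKMS}.

Covering LPs behave much better on \emph{planar} graphs. Goemans and Williamson~\cite{GW} bounded the gap by $3$ for all cycle families with an uncrossing property, and Berman and Yaroslavtsev~\cite{BY} improved the bound to $2.4$. The even cycles do not have this property. G\"oke, Koenemann, Mnich and Sun~\cite{GKMS} nevertheless obtained a primal-dual $47/7$-approximation for ECT on node-weighted planar graphs, and the same bound on the gap. They used matchings in the planar dual to find many face-disjoint even cycles. We are not aware of a better published bound on this gap.

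The question behind this paper is how strong the covering LP for ECT really is on planar graphs.

\subsection{Our results}

Let $G=(V,E)$ be a simple graph with node costs $c_v\in\mathbb N$. For a vector $x$ on the nodes and a cycle $C$, write $x(C)=\sum_{v\in V(C)}x_v$. The covering LP is
\begin{equation}\label{lp}\tag{$\mathrm P_{\mathrm{ECT}}$}
  \min\{c^Tx \;:\; x(C)\ge 1 \text{ for every even cycle } C,\ x\ge 0\}.
\end{equation}

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a node-weighted planar graph, finds an even cycle transversal of cost at most $10/3$ times the value of \eqref{lp}. In particular, the integrality gap of \eqref{lp} on planar graphs is at most $10/3$.
\end{theorem}

This is less than half of the bound $47/7$ of G\"oke et al.~\cite{GKMS}. Our second result limits how much further one can go.

\begin{theorem}\label{thm:lower}
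The integrality gap of \eqref{lp} on planar graphs is at least $8/3$.
\end{theorem}

We do not determine the exact gap. We conjecture that it is $8/3$; Remark~\ref{rem:hex} explains why our method stops at $10/3$. The method does give the right order of magnitude when an arbitrary clique minor is excluded.

\begin{theorem}\label{thm:minor}
The integrality gap of \eqref{lp} on $K_t$-minor-free graphs is $\Theta(\log t)$.
\end{theorem}

\subsection{Our approach}

We start from a solution $x$ of \eqref{lp} and call a cycle \emph{short} if $x(C)<1/2$. Short cycles are odd and pairwise edge-disjoint. We allow them to survive, and we hit all other cycles.

To do so, we pass to an auxiliary LP. Its constraints compare a degree-weighted sum over a subgraph with the cycle rank of that subgraph, after a correction for short cycles. We prove two facts about this LP. First, $\frac53x$ is feasible for it. The reason is that, up to an additive constant in the total, the faces that are not short have average $x$-length at least $3/5$. Second, each nonzero extreme point has a coordinate of value at least $1/2$. Iterative rounding in the manner of Jain~\cite{Jain} then gives the factor $2\cdot\frac53=\frac{10}3$.

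The second fact is closest to the extreme point theorems of Chandrasekaran et al.~\cite{CCK}. In their constraints a node of degree $d$ has coefficient $d-1$, and no cycle is exempt. We need the weaker constraints with coefficient $d$, and we need exempt cycles, which destroy submodularity. We therefore give a separate proof. It adapts the standard chain argument for tight constraints~\cite{LRS}. Our correction for a short cycle halves the weight of its edges, much like the blended inequalities of Fiorini et al.~\cite{FJP}, which are also used in~\cite{GKMS}.

\section{Iterative rounding for ECT on node-weighted planar graphs}

Throughout this section, $G$ is embedded in the plane and $x$ is a feasible solution of \eqref{lp}. We identify an edge set $H$ with the subgraph it forms, and write $d_H(v)$ for the degree of $v$ in it. The \emph{cycle rank} $\mu(H)$ is the dimension of the cycle space of $H$ over $\mathbb F_2$. It is a supermodular function of $H$, it is additive over blocks, and a plane graph $H$ has $\mu(H)+1$ faces.

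We give each edge $uv$ the \emph{length} $\ell(uv)=(x_u+x_v)/2$, so that $\ell(C)=x(C)$ for every cycle $C$. The words \emph{even} and \emph{odd} always refer to the number of edges.

\subsection{Short cycles and regions}

A cycle is \emph{short} if its length is less than $1/2$, and \emph{long} otherwise. Let $\Sh$ be the set of short cycles. All even cycles are long.

A \emph{theta} consists of three internally disjoint paths between two nodes. Two of these paths have the same parity, so every theta contains an even cycle. The union of two distinct cycles with at least two common nodes contains a theta.

\begin{lemma}\label{lem:short}
Two distinct short cycles share at most one node.
\end{lemma}
\begin{proof}
Otherwise their union, which has length less than $1$, contains an even cycle.
\end{proof}

In particular, short cycles are edge-disjoint. We can list them by computing a shortest cycle through each edge.

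Let $\inter(C)$ be the open disc bounded by $C\in\Sh$. We add a symbol $\infty$, with $\inter(\infty)=\mathbb R^2$ and $V(\infty)=E(\infty)=\emptyset$, and call the elements of $\Sh\cup\{\infty\}$ \emph{regions}. By Lemma~\ref{lem:short}, any two of the sets $\inter(\rho)$ are nested or disjoint. Thus the regions form a tree with root $\infty$.

\begin{definition}
Assign each node, and each edge (viewed as an open arc), to the smallest region $\rho$ such that $\inter(\rho)$ contains it. Let $U_\rho$ and $E_\rho$ be the nodes and edges assigned to $\rho$. Let $\hat G_\rho$ be the multigraph with nodes $U_\rho\cup\{r\}$ and edges $E_\rho$ that arises by identifying all of $V(\rho)$ to one new node $r$. For $H\subseteq E_\rho$, let $\mu_\rho(H)$ be the cycle rank of $H$ in $\hat G_\rho$.
\end{definition}

For $\rho=\infty$, the node $r$ is isolated. The following properties are immediate from the definition and Lemma~\ref{lem:short}.
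\begin{enumerate}
\item[(R1)] The sets $U_\rho$ partition $V$, and the sets $E_\rho$ partition $E$. Every node of $V(\rho)$ is assigned to a proper ancestor of $\rho$.
\item[(R2)] The short cycles contained in $E_\rho$ are the children of $\rho$. Each short cycle of the plane graph $E_\rho\cup E(\rho)$ bounds a face of that graph.
\item[(R3)] Each child of $\rho$ remains a cycle in $\hat G_\rho$. Shrinking the complement of $\inter(\rho)$ to a point embeds $\hat G_\rho$ in the sphere so that the disc of each child is a face.
\item[(R4)] For $H\subseteq E_\rho$ we have $\mu_\rho(H)=\mu(H\cup E(\rho))-\mu(E(\rho))$.
\end{enumerate}
The purpose of regions is to turn all short cycles into faces. This is what will allow us to solve the auxiliary LP.

\subsection{Density inequalities}

For an edge set $H$, let $\Sh(H)$ be the set of short cycles contained in $H$, and put
\[
  a^H_v=d_H(v)-|\{C\in\Sh(H): v\in V(C)\}| \qquad (v\in V).
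\]
Degrees are taken in $G$ here. The \emph{density inequality} of a set $H\subseteq E_\rho$ is
\begin{equation}\label{eq:dens}
  \sum_{v}a^H_v\,y_v\ \ge\ \mu_\rho(H)-|\Sh(H)|.
\end{equation}
Given $y$, write $z_{uv}=y_u+y_v$ for each edge $uv$ of $G$, so that $z(C)=2y(C)$ for every cycle $C$. The slack of \eqref{eq:dens} is then
\begin{equation}\label{eq:slack}
  s(H)=z(H)-\mu_\rho(H)+\sum_{C\in\Sh(H)}\bigl(1-y(C)\bigr).
\end{equation}

For $F\subseteq V$, let $E_\rho^F$ be the set of edges of $E_\rho$ with no end in $F$. Let $Q(F)$ be the polyhedron of all $y\in\mathbb R_{\ge0}^{V\setminus F}$ that satisfy \eqref{eq:dens} for all regions $\rho$ and all $H\subseteq E_\rho^F$. Short cycles and regions are always those defined by $G$ and $x$; they do not depend on $F$ or $y$.

We prove the next three statements in Sections~\ref{sec:half}, \ref{sec:dens} and~\ref{sec:sep}, respectively.

\begin{theorem}\label{thm:half}
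Every nonzero extreme point of $Q(F)$ has a coordinate of value at least $1/2$.
\end{theorem}

\begin{theorem}\label{thm:dens}
The vector $\frac53x$ belongs to $Q(\emptyset)$.
\end{theorem}

\begin{lemma}\label{lem:sep}
The separation problem for $Q(F)$ can be solved in polynomial time.
\end{lemma}

\subsection{The algorithm in detail}

The procedure is given as Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{RoundEvenCycleLP$(G,c)$\label{alg}}
\KwIn{A planar graph $G$ with node costs $c$.}
\KwOut{An even cycle transversal $F$ of $G$.}
Compute an optimal solution $x$ of \eqref{lp}, its short cycles, and the regions\;
$F\leftarrow\emptyset$\;
\While{$0\notin Q(F)$}{
  compute an extreme point $y$ of $Q(F)$ that minimizes $\sum_{v\notin F}c_vy_v$\;
  add a node $v$ with $y_v\ge1/2$ to $F$\;
}
\Return{$F$}
\end{algorithm}

To separate over \eqref{lp}, it suffices to find for each edge $uv$ a shortest odd $u$-$v$ path in $G-uv$, which takes polynomial time~\cite{GP}. Together with Lemma~\ref{lem:sep}, this shows that the ellipsoid method finds the required optimal solutions and extreme points in polynomial time~\cite{GLS}.

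\subsection{Analysis of the approximation ratio}\label{sec:analysis}

\begin{lemma}\label{lem:feas}
If $0\in Q(F)$, then every cycle of $G-F$ is short.
\end{lemma}
\begin{proof}
Let $D$ be a cycle of $G-F$, and let $\rho$ be a deepest region with $D\cap E_\rho\neq\emptyset$. An edge at a node of $U_\rho$ is assigned to $\rho$ or to a descendant of $\rho$. Hence every node of $U_\rho$ has even degree in $D\cap E_\rho$, and then so does $r$. Thus $D\cap E_\rho$ is a nonzero element of the cycle space of $E_\rho^F$ in $\hat G_\rho$.

By \eqref{eq:dens} with $y=0$, this space has dimension at most $|\Sh(E_\rho^F)|$. So it is spanned by the edge-disjoint cycles of $\Sh(E_\rho^F)$. It follows that $D$ contains a short cycle, and therefore equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathsf{val}(F)$ be the minimum cost of a point of $Q(F)$. Theorem~\ref{thm:dens} gives $\mathsf{val}(\emptyset)\le\frac53c^Tx$. In each iteration, the node $v$ exists by Theorem~\ref{thm:half}. Dropping the coordinate $y_v$ leaves a point of $Q(F\cup\{v\})$, so
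\[
  \mathsf{val}(F\cup\{v\})\le\mathsf{val}(F)-c_v/2 .
\]
After at most $|V|$ iterations, the algorithm returns a set $F$ with $c(F)\le2\,\mathsf{val}(\emptyset)\le\frac{10}3c^Tx$. By Lemma~\ref{lem:feas}, $F$ meets every long cycle, and hence every even cycle.
\end{proof}

\subsection{Obtaining a node of value $1/2$}\label{sec:half}

Suppose, for a contradiction, that $y\neq0$ is an extreme point of $Q(F)$ with all coordinates below $1/2$. Let $W$ be its support, and let $\bar a(H)\in\mathbb R^W$ be the restriction of $a^H$ to $W$.

Fix a region $\rho$. A set $H\subseteq E_\rho^F$ is \emph{tight} if $s(H)=0$. A node of $\hat G_\rho$ is \emph{marked} if it lies in $W\cap U_\rho$, or if it is $r$ and $W\cap V(\rho)\ne\emptyset$. Let $M_\rho$ be the set of marked nodes.

\begin{lemma}\label{lem:rank}
The vectors $\bar a(H)$ of the tight sets $H\subseteq E^F_\rho$ span a space of dimension at most $\max\{|M_\rho|-1,0\}$.
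\end{lemma}
\begin{proof}
All edge sets and short cycles in this proof lie in $E_\rho^F$, so $s\ge0$ throughout. Components are taken in $\hat G_\rho$ and may be single nodes. We say that adding edges to a set \emph{completes} a short cycle if the new set contains the cycle and the old one does not.

Let $H_0$ be the set of edges $e$ with $z_e=0$. Suppose we add such an edge to a tight set. If this completes no short cycle, then $s$ does not increase and $\bar a$ is unchanged. If it completes $C$, then $s$ changes by $-y(C)$. This forces $y(C)=0$, and again $\bar a$ is unchanged. We may therefore restrict the word \emph{tight} to sets that contain $H_0$. Since $s(\emptyset)=0$, the set $H_0$ is tight and $\bar a(H_0)=0$.

Call two sets $A,B$ \emph{compatible} if $\Sh(A\cup B)=\Sh(A)\cup\Sh(B)$.

\begin{claim}\label{cl:uncross}
Let $A$ and $B$ be tight.
\begin{enumerate}
\item[(i)] If they are compatible, then $A\cap B$ and $A\cup B$ are tight, and $\bar a(A)+\bar a(B)=\bar a(A\cap B)+\bar a(A\cup B)$.
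\item[(ii)] If $C\in\Sh(A\cup B)$ is contained in neither $A$ nor $B$, then $A\cup C$ and $B\cup C$ are tight, and $\bar a(A)+\bar a(B)=\bar a(A\cup C)+\bar a(B\cup C)$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Every edge and every short cycle is contained in as many of the sets $A,B$ as of the sets $A\cap B,A\cup B$. This gives the identity. As $\mu_\rho$ is supermodular, it also gives $s(A\cap B)+s(A\cup B)\le s(A)+s(B)=0$.

(ii) Adding $C$ to $A$ raises $\mu_\rho$ by at least one and completes no other short cycle. By \eqref{eq:slack},
\[
  0\le s(A\cup C)\le z(C\setminus A)-y(C),
\]
and the same holds for $B$. The sets $C\setminus A$ and $C\setminus B$ are disjoint, and $z(C)=2y(C)$. So equality holds everywhere, and these two sets partition $C\setminus H_0$. Hence each $v\in W\cap V(C)$ satisfies $(d_{C\setminus A}(v)-1)+(d_{C\setminus B}(v)-1)=0$. This is the claimed identity at $v$, and no other coordinate of $\bar a$ changes.
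\end{proof}

Take a maximal chain $H_0\subsetneq H_1\subsetneq\dots\subsetneq H_k$ of tight sets, and let $L$ be the span of the vectors $\bar a(H_i)$.

\begin{claim}\label{cl:span}
Every tight set $A$ satisfies $\bar a(A)\in L$.
\end{claim}
\begin{proof}
Assume first that $A$ is compatible with every $H_i$. Then $A\cup H_k$ is tight, so $A\subseteq H_k$. The set $A_i=A\cap H_i$ is tight, and for $i\ge1$ it is compatible with $H_{i-1}$. By maximality of the chain, the tight set $A_i\cup H_{i-1}$ equals $H_{i-1}$ or $H_i$. Claim~\ref{cl:uncross}(i) now gives
\[
  \bar a(A_i)-\bar a(A_{i-1})=\bar a(A_i\cup H_{i-1})-\bar a(H_{i-1})\in L .
\]
Since $A_0=H_0$ and $A_k=A$, we get $\bar a(A)\in L$.

Now suppose that $A$ is an inclusion-maximal tight set with $\bar a(A)\notin L$. By the first part, there are $i$ and $C\in\Sh(A\cup H_i)$ such that $C$ is contained in neither $A$ nor $H_i$. We apply Claim~\ref{cl:uncross}(ii). The tight set $H_i\cup C$ is compatible with every $H_j$, because short cycles are edge-disjoint. So $\bar a(H_i\cup C)\in L$. Also $\bar a(A\cup C)\in L$ by the choice of $A$. The identity in (ii) yields $\bar a(A)\in L$, a contradiction.
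\end{proof}

Let $\Pi_i$ be the partition of $M_\rho$ induced by the components of $H_i$.

\begin{claim}\label{cl:partition}
If $\Pi_{i-1}=\Pi_i$, then $\bar a(H_{i-1})=\bar a(H_i)$.
\end{claim}
\begin{proof}
Write $A=H_{i-1}$ and $B=H_i$. Every edge $e\in B\setminus A$ has $z_e>0$, and thus has a marked end.

Suppose first that some edge $e=uv$ of $B\setminus A$ has both ends in one component of $A$. If adding $e$ to $A$ completes no short cycle, then $s(A+e)=y_u+y_v-1<0$. So it completes some $C$, and $s(A+e)=y_u+y_v-y(C)\le0$. Equality must hold. Hence $W\cap V(C)\subseteq\{u,v\}$, which means $\bar a(A+e)=\bar a(A)$. Also $A+e$ is tight, so $B=A+e$ and we are done.

Otherwise, since $\Pi_{i-1}=\Pi_i$, each edge of $B\setminus A$ joins a marked node to a component of $A$ without marked nodes. Fix such a component $Z$ for which the set $D$ of edges of $B$ leaving $Z$ is nonempty. The marked ends of the edges of $D$ lie in one component of $B$, and hence in one component of $A$. If $D=\{e\}$, then $e$ is a bridge of $B$ and $s(B-e)=-z_e<0$. So $|D|\ge2$.

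Take distinct $e,e'\in D$. As edges of $G$, each has exactly one end in $W$; call these ends $u$ and $u'$. Adding $e$ and $e'$ to $A$ raises $\mu_\rho$ by exactly one. Since $y_u+y_{u'}-1<0$, it must complete a short cycle $C$, and this cycle contains both $e$ and $e'$. This holds for every pair in $D$, and $e$ lies on only one short cycle. Therefore $D=\{e,e'\}$.

If $u=u'$, then all other nodes of $C$ lie in $Z$. In that case $y(C)=y_u$, and
\[
  s(B\setminus D)=-2y_u+1-(1-y_u)<0 .
\]
So $u\ne u'$, and $s(A\cup D)=y_u+y_{u'}-y(C)\le0$. As before, this implies $W\cap V(C)=\{u,u'\}$, then $\bar a(A\cup D)=\bar a(A)$, and $B=A\cup D$.
\end{proof}

The partitions $\Pi_i$ become coarser as $i$ grows, so they change at most $\max\{|M_\rho|-1,0\}$ times. Since $\bar a(H_0)=0$, Claims~\ref{cl:span} and~\ref{cl:partition} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
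As $y$ is an extreme point, the vectors $\bar a(H)$ of the tight sets of all regions together span $\mathbb R^W$. By Lemma~\ref{lem:rank}, a region $\rho$ contributes at most $|W\cap U_\rho|$ to the dimension. Now let $\rho$ have minimum depth among the regions with $W\cap U_\rho\neq\emptyset$. By (R1), its node $r$ is not marked, so it contributes at most $|W\cap U_\rho|-1$. The total is at most $|W|-1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dens}}\label{sec:dens}

In the next three lemmas, $J$ is a $2$-connected subgraph of $G$ that is not a cycle. Its faces are bounded by pairwise distinct cycles. We write $\ell(f)$ for the length of the boundary $\partial f$ of a face $f$, and call $f$ short or long accordingly. For distinct faces $f,g$, let $\ell_{fg}$ be the total length of their common edges.

\begin{lemma}\label{lem:pair}
If distinct faces $f,g$ of $J$ share an edge and $\ell(f),\ell(g)<1$, then $2\ell_{fg}\le\ell(f)+\ell(g)-1$.
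\end{lemma}
\begin{proof}
Both boundaries are odd. Choose a subpath $R$ of $\partial g$ that has two distinct ends on $\partial f$, and no other node and no edge on $\partial f$. Let $R'$ be the rest of $\partial g$, and let $P,P'$ be the two paths in $\partial f$ between the ends of $R$.

On the sphere, $R$ cuts the complement of $f$ into two discs, bounded by $P\cup R$ and by $P'\cup R$. We may assume that $g$ lies in the first. Then $\partial g$ meets $P'$ only in its ends. Hence $P'\cup R'$ is a cycle, and all common edges of $f$ and $g$ lie in $P\cap R'$.

If $P'\cup R$ were odd, then $P\cup R$ and $P'\cup R'$ would both be even, and $\ell(f)+\ell(g)\ge2$. So $P'\cup R$ is even, and $1\le\ell(P')+\ell(R)\le\ell(f)+\ell(g)-2\ell_{fg}$.
\end{proof}

We need two estimates for the function
\[
  \theta(p,q)=(p+q-1)\Bigl(\frac9p+\frac9q-25\Bigr).
\]

\begin{lemma}\label{lem:num}
For all $p_1,p_2,p_3\ge1/2$ we have $\theta(p_1,p_2)\le3/2$ and $\theta(p_1,p_2)+\theta(p_2,p_3)+\theta(p_1,p_3)\le3$.
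\end{lemma}
\begin{proof}
Put $q=p_1+p_2-1/2\ge1/2$. By convexity, $1/p_1+1/p_2\le2+1/q$. Thus
\[
  \theta(p_1,p_2)\le\Bigl(q-\frac12\Bigr)\Bigl(\frac9q-7\Bigr)=\frac{25}2-7q-\frac9{2q}\le\frac{25}2-\sqrt{126}<\frac32 .
\]
Next, let $X=\sum_ip_i$ and $Y=\sum_i1/p_i$. Expanding shows that the sum of the three values of $\theta$ equals $102+9(X-2)Y-50X$. If $X\le2$, we use $Y\ge9/X$ and obtain the upper bound $183-162/X-50X\le183-2\sqrt{8100}=3$. If $X>2$, then some $p_i$ exceeds $2/3$. Hence $Y\le11/2$, and the sum is at most $3-X/2$.
\end{proof}

The following lemma is the source of the constant $3/5$.

\begin{lemma}\label{lem:avg}
Suppose that $\ell_{fg}\le3/10$ for all pairs of distinct faces of $J$, except possibly for the pairs that contain one fixed short face $o$. Then
\[
  \Gamma(J):=\sum_{f\text{ long}}\Bigl(\ell(f)-\frac35\Bigr)\ \ge\ -\frac1{10}.
\]
\end{lemma}
\begin{proof}
Each term is at least $-1/10$, so we may assume that there are at least two long faces. If no exceptional face is given, let $o$ be a dummy face without edges. Let $\mathcal F$ consist of $o$ and all faces of length at least $7/25$, and let $n=|\mathcal F|\ge3$. For $f\in\mathcal F$, put $\lambda_f=\max\{\ell(f),1/2\}$. Define weights
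\[
  w_f=\frac{18}{\lambda_f}-25\quad\text{for } f\in\mathcal F\setminus\{o\},\qquad w_f=0\quad\text{for all other faces}.
\]
A long face satisfies $w_f\ell(f)=3-25(\ell(f)-3/5)$. A short face of $\mathcal F\setminus\{o\}$ satisfies $w_f\ell(f)\ge11\cdot7/25>3$. Put $b_{fg}=(w_f+w_g)\ell_{fg}$. Summing over unordered pairs of faces, we get
\begin{equation}\label{eq:count}
  \sum_{\{f,g\}}b_{fg}=\sum_fw_f\ell(f)\ \ge\ 3(n-1)-25\,\Gamma(J).
\end{equation}

Suppose that $f\notin\mathcal F$ shares an edge with $g$. Then $\ell(g)>18/25$ by Lemma~\ref{lem:pair}, so $w_g<0$ and $b_{fg}\le0$. Thus only pairs $f,g\in\mathcal F$ can have $b_{fg}>0$. For such a pair there are two cases.
\begin{enumerate}
\item[(a)] Both faces have length less than $1$. Then $\ell_{fg}\le(\lambda_f+\lambda_g-1)/2$ by Lemma~\ref{lem:pair}, and $0<w_f+w_g\le18/\lambda_f+18/\lambda_g-50$. Hence $b_{fg}\le\theta(\lambda_f,\lambda_g)$.
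\item[(b)] One face, say $g$, has length at least $1$. Then $w_g\le-7$, so $w_f>7$. Hence $f\neq o$ and $\lambda_f<9/16$. By convexity on the interval $[1/2,9/16]$,
\[
  b_{fg}\le\frac3{10}\Bigl(\frac{18}{\lambda_f}-32\Bigr)\le\frac65-\frac{96}5\Bigl(\lambda_f-\frac12\Bigr).
\]
\end{enumerate}

We claim that $b_{fg}+b_{gh}+b_{fh}\le3$ for all distinct $f,g,h\in\mathcal F$. Each term is at most $3/2$, by (a), (b) and Lemma~\ref{lem:num}. So we may assume that all three terms are positive. If all three faces have length less than $1$, the claim follows from (a) and Lemma~\ref{lem:num}. If $\ell(h)\ge1$, then (b) applies to the two pairs containing $h$, and (a) gives $b_{fg}\le11(\lambda_f+\lambda_g-1)$. As $11<96/5$, the sum is then at most $12/5$.

Join two members of $\mathcal F$ if they share an edge. This gives a simple planar graph on $n\ge3$ nodes. Extend it to a triangulation; the added pairs have $b_{fg}=0$. There are $2n-4$ triangular faces, and each edge lies on two of them. So the left-hand side of \eqref{eq:count} is at most $3(n-2)$, and $\Gamma(J)\ge3/25$.
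\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Fix a region $\rho$ and write $B=E(\rho)$. For any $J\subseteq E_\rho\cup B$, define
\[
  \varphi(J)=2\ell(J)-\frac35\mu(J)+\sum_{C\in\Sh(J)}\Bigl(\frac35-\ell(C)\Bigr).
\]
This function is additive over blocks, and $\varphi(B)=\ell(B)<1/2$. By (R4), the vector $\frac53x$ satisfies the density inequality of $H\subseteq E_\rho$ if and only if $\varphi(H\cup B)\ge\varphi(B)$.

Suppose that $H$ is an inclusion-minimal set for which this fails. By additivity, $H=J\setminus B$ for a single block $J$ of $H\cup B$, and one of the following holds:
\begin{enumerate}
\item[(1)] $\emptyset\ne B\subsetneq J$ and $\varphi(J)<\varphi(B)$;
\item[(2)] $J$ shares at most one node with $B$, and $\varphi(J)<0$.
\end{enumerate}
In both cases $\varphi(J)<1/2$. Single edges and cycles have $\varphi\ge0$, so in both cases $J$ is $2$-connected and not a cycle. In case (1), let $o$ be the outer face of $J$, which is bounded by the short cycle $B$.

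Let $f,g$ be distinct faces of $J$, both different from $o$, whose set $D$ of common edges is nonempty. Then $D\subseteq H$. Deleting $D$ merges $f$ with $g$ and no other faces, so it lowers $\mu$ by exactly one. The terms of the sum in $\varphi$ are positive, and therefore
\[
  \varphi(J\setminus D)\le\varphi(J)-2\ell_{fg}+\frac35 .
\]
The minimality of $H$ now implies $\ell_{fg}<3/10$. Thus Lemma~\ref{lem:avg} applies to $J$.

By (R2), the short cycles of $J$ are exactly the boundaries of its short faces. Moreover, $J$ has $\mu(J)+1$ faces, of total length $2\ell(J)$. Hence $\varphi(J)=\frac35+\Gamma(J)\ge\frac12$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sep}}\label{sec:sep}

Let $y\ge0$ be given, and fix a region $\rho$. We show how to minimize $s(H)$ over all $H\subseteq E_\rho^F$. Let $K$ be the subgraph of $\hat G_\rho$ with edge set $E_\rho^F$, embedded as in (R3). The disc of each $C\in\Sh(E_\rho^F)$ is a face of $K$, which we also denote by $C$. Call all other faces \emph{terminals}, and let $T$ be the set of terminals. Each edge of a short cycle $C$ separates the face $C$ from a terminal.

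For disjoint sets $A,A'$ of faces, let $z(A,A')$ be the $z$-weight of the edges that have one side in $A$ and the other in $A'$. Let $\delta(A)$ be the set of edges with exactly one side in $A$. For $R\subseteq T$, put
\[
  \kappa(R)=\frac12\min_{A:\,A\cap T=R}z(\delta(A))
  =\frac12z(R,T\setminus R)+\frac12\sum_{C\in\Sh(E^F_\rho)}\min\{z(C,R),\,z(C)-z(C,R)\}.
\]
This is a cut function plus concave functions of nonnegative modular functions, so it is submodular. We claim that
\begin{equation}\label{eq:dil}
  \min_Hs(H)=1+\min_{\mathcal P}\sum_{R\in\mathcal P}\bigl(\kappa(R)-1\bigr),
\end{equation}
where $\mathcal P$ ranges over the partitions of $T$ into nonempty sets.

Regard each face of a subgraph $H$ as a set of faces of $K$. The faces of $H$ without a terminal are exactly the discs of the cycles in $\Sh(H)$. So if $k(H)$ faces of $H$ contain a terminal, then $k(H)=\mu_\rho(H)+1-|\Sh(H)|$, and
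\[
  s(H)=1-k(H)+m(H),\qquad\text{where } m(H)=z(H)-\frac12\sum_{C\in\Sh(H)}z(C).
\]
Let $A_1,\dots,A_{k(H)}$ be these faces. Each edge has two sides, so $m(H)\ge\frac12\sum_iz(\delta(A_i))\ge\sum_i\kappa(A_i\cap T)$. This proves ``$\ge$'' in \eqref{eq:dil}.

Conversely, let $\mathcal P$ be given. For $R\in\mathcal P$, let $A_R$ consist of $R$ and all faces $C$ with $z(C,R)>z(C)/2$. These sets are pairwise disjoint, and $z(\delta(A_R))=2\kappa(R)$. Put $H=\bigcup_R\delta(A_R)$. A short cycle is contained in $H$ if and only if its face lies in no $A_R$. Hence $m(H)=\sum_R\kappa(R)$. Since $k(H)\ge|\mathcal P|$, this proves ``$\le$''.

Minimizing the sum of a submodular function over the parts of a partition is the Dilworth truncation problem. An optimal partition can be found in polynomial time; see~\cite{FT} and \cite[Chapter~48]{Sch}. The construction above turns this partition into a set $H$ of minimum slack. \qed

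\section{Lower bounds for planar graphs}

The idea of the construction is to nest odd cycles of length $1/2$ over many levels, all along one path. A solution saves money by keeping such a cycle. But two nested cycles share edges and cannot both be kept, so the total saving is that of a single level.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal T$ be the complete $m$-ary tree of depth $k$, and let $P$ be a sufficiently long path. For each vertex $\tau$ of $\mathcal T$, choose a subpath $I_\tau$ of $P$ with a positive even number of edges. We do this so that the subpaths of the children of $\tau$ are node-disjoint and lie in the interior of $I_\tau$.

Create a node $q_\tau$ for each non-leaf $\tau$, and a node $p_\tau$ for each non-root $\tau$. Join $p_\tau$ to the two ends of $I_\tau$ by new paths with two and three edges, the \emph{legs} of $\tau$. Join $p_\tau$ to $q_\sigma$, where $\sigma$ is the parent of $\tau$, by a new path with two edges, the \emph{stalk} of $\tau$. The legs and $I_\tau$ form an odd cycle $C_\tau$. The graph is planar: draw $P$ on a line, draw the legs of $\tau$ as an arch over $I_\tau$, and put $q_\tau$ below this arch (if any) and above the arches of the children of $\tau$.

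If $\tau$ has depth $i$, choose one inner node on its stalk and one on each of its legs, and give them cost $m^{k-i}$. These are the three \emph{cheap} nodes of $\tau$. All cheap nodes together cost $3km^k$ and meet every cycle. All other nodes get cost $3km^k+1$, so an optimal solution $F$ contains only cheap nodes.

\emph{The LP value.} Put $x_v=1/4$ on the cheap nodes and $x_v=0$ elsewhere. Deleting $V(P)$ leaves a forest, and each node of $P$ is the end of at most one leg. So every cycle alternates between subpaths of $P$ and excursions from $P$. An excursion consists either of the two legs of one $\tau$, or of two legs and two stalks. Therefore the only cycles with fewer than four cheap nodes are the odd cycles $C_\tau$. Thus $x$ is feasible, and it costs $\frac34km^k$.

\emph{The integral optimum.} Call a non-root $\tau$ \emph{intact} if $F$ avoids both its legs. Call it \emph{linked} if $F$ avoids its stalk and at least one of its legs. Checking the four cases shows that $F$ contains at least
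\[
  2-\mathbf 1[\tau\text{ is intact}]-\mathbf 1[\tau\text{ is linked}]
\]
cheap nodes of $\tau$.

If $\tau'$ is a proper descendant of $\tau$, then $C_\tau$ and $C_{\tau'}$ share an edge, so their union contains an even cycle. Hence the intact vertices form an antichain in $\mathcal T$. A vertex of depth $i$ has $m^{k-i}$ leaves below it, so the intact vertices save at most $m^k$ in total.

Next, three linked children of $\sigma$ would give three internally disjoint paths from $q_\sigma$ to $P$ that avoid $F$. Together with $P$, they contain a theta. So at most $2m^{i-1}$ vertices of depth $i$ are linked. Altogether,
\[
  c(F)\ge2km^k-m^k-2km^{k-1}.
\]
The ratio to the LP value is at least $\frac43\bigl(2-\frac1k-\frac2m\bigr)$, which tends to $8/3$ as $k,m\to\infty$.
\end{proof}

\begin{remark}\label{rem:hex}
Our rounding works for every feasible $x$ and hits all long cycles. For this task the factor $10/3$ is best possible. Take a $k\times k$ patch of the hexagonal lattice, which has $k^2$ hexagons and $3k^2+O(k)$ edges. Subdivide each edge once or twice so that all hexagons become odd; this is possible because they are independent in the cycle space. On each original edge, give one new node cost $1$ and value $x_v=1/10$. All other nodes get a very large cost and value $0$. Every lattice cycle other than a hexagon has at least ten edges, so $x$ is feasible, and it costs $\frac3{10}k^2+O(k)$. All cycles are long, and hitting them costs $k^2$. A rounding that beats $10/3$ must therefore keep some long odd cycles.
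\end{remark}

\section{Graphs with an excluded minor}

Diestel and Rempel~\cite{DR} proved that, for some absolute constant $c_0$, every graph of minimum degree at least $3$ and girth at least $6\log_2t+3\log_2\log_2t+c_0$ has a $K_t$ minor. So there is $\gamma=O(\log t)$, with $\gamma\ge2$, such that every $K_t$-minor-free multigraph of minimum degree at least $3$ has a cycle with at most $\gamma$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $G$ be $K_t$-minor-free, and let $x$ be feasible for \eqref{lp}. Define short cycles as before, but use only the region $\infty$, with $U_\infty=V$ and $E_\infty=E$. The proofs of Lemma~\ref{lem:short}, Lemma~\ref{lem:feas} and Theorem~\ref{thm:half} do not use the embedding in this setting. By the argument of Section~\ref{sec:analysis}, the gap is at most $4\gamma$ once we show that $2\gamma x\in Q(\emptyset)$.

Let $H\subseteq E$. Since short cycles are edge-disjoint, $a^H_v\ge d_H(v)/2$, and so $\sum_va^H_vx_v\ge\ell(H)$. Delete one edge from each cycle of $\Sh(H)$. The resulting set $H'$ has only long cycles, and $\mu(H')=\mu(H)-|\Sh(H)|$. It remains to show that $\ell(H')\ge\mu(H')/(2\gamma)$ for every set $H'$ without short cycles.

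We use induction on $\mu(H')$. If $\mu(H')>0$, it suffices to find edges of total length at least $1/(2\gamma)$ whose deletion lowers $\mu$ by exactly one. Take a $2$-connected block $J$ of $H'$. If $J$ is a cycle, delete all its edges. Otherwise, suppress the nodes of degree two in $J$. This yields a cycle of $J$ made of at most $\gamma$ paths whose inner nodes have degree two in $J$. The cycle is long, so one of these paths has length at least $1/(2\gamma)$, and we delete its edges.

For the lower bound we use the standard example of large girth. For large $t$, there is a cubic graph with $n<t$ nodes and girth $g=\Omega(\log t)$~\cite{ES}. Subdivide each edge once. The result is bipartite and $K_t$-minor-free. Give the new nodes cost $1$ and the old nodes a very large cost. Putting $1/g$ on each new node is feasible and costs $3n/(2g)$, while every integral solution costs more than $n/2$. The gap is thus at least $g/3$.
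\end{proof}

\end{document}
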